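\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{mech}{Mechanism}
\newtheorem{remark}{Remark}
\newtheorem{innerassume}{Assumption}
\newenvironment{assume}[1]
  {\renewcommand{\theinnerassume}{#1}\begin{innerassume}}{\end{innerassume}}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar{\epsilon}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Mechanisms for a No-Regret Agent:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

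\begin{document}
\maketitle

\begin{abstract}
Camara, Hartline and Johnsen showed that a principal can replace the common
prior by calibrated forecasts, provided that the agent has low counterfactual
internal regret. We give one short proof of their three main theorems, for the
same mechanisms and under the same assumptions. The proof splits the periods
into blocks and compares each block with a stage game whose prior is the
block's average forecast. Markov's inequality disposes of the blocks where the
comparison is poor. In the others, the definition of a robust policy applies
directly. As a by-product, we show that a different forecaster removes the
exponential dependence on the number of policies from their first theorem.
\end{abstract}

\section{Introduction}

The design of a contract or a disclosure rule usually starts from a
distribution over states that all parties accept. Camara, Hartline and Johnsen
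\cite{CHJ}, henceforth CHJ, showed how repeated interaction can take the place
of this distribution. Their principal forecasts an arbitrary sequence of
states. In each period he picks a policy that would be robustly optimal if his
forecast were the common prior. They bound his regret against every agent who
satisfies a no-regret condition.

The idea is simple, but its proof is long. It uses a convexity lemma, three
perturbation lemmas, and six payoff lemmas. These give three intermediate
theorems under a stronger notion of regret, whose proofs are then modified to
reach the main results. This paper replaces that development with one argument.

\paragraph{Running Example.}
Consider persuasion, as in \cite{KG}. A firm chooses how to test each of a
series of drugs, and a regulator decides which test results merit approval.
Collect all periods in which the firm chose a particular test. By calibration,
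its average forecast over these periods is close to the true share of good
drugs. So these periods look like one round of persuasion, with the average
forecast as the prior. Whatever else the regulator's behavior reveals about the
drugs plays the part of a private signal.

\paragraph{Main Results.}
We prove theorems 1, 2 and 3 of CHJ. They cover a principal who knows the
agent's information, an agent who has no useful information, and an agent whose
information is unrestricted. Each bound has the form
\[
\underbrace{\text{stage-game gap}}_{\text{cost of $\beps$-robustness}}
\;+\;\frac{1}{\beps}
\bigl(\text{agent's regret}+\text{miscalibration}+\text{discretization}\bigr).
\]

Two choices make the proof short. First, we analyze a block of periods at its
\emph{average forecast} instead of its empirical distribution. The principal's
policy is then already optimal, up to rounding, for the game being analyzed.
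Second, we never track how robust payoffs deteriorate as errors grow. We add
all the errors in a block and give up on the block if the sum exceeds $\beps$.
By Markov's inequality, this costs the second term above. The three theorems
differ only in how the first term is bounded, which takes a few lines each.

No lemma of CHJ is used. Apart from textbook facts, we rely only on the regret
guarantee of the algorithm in \cite{BM}, which is part of the definition of the
mechanisms.

\paragraph{Additional Related Work.}
The model, mechanisms and theorems are due to CHJ. So is the view of the
agent's behavior as an empirical information structure, and average forecasts
appear in the last step of their proofs. The closest later work is by Collina,
Roth and Shao \cite{CRS}. They improve the dependence on the number of states
and, in special cases, remove an alignment assumption. Their mechanisms use a
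different forecaster and recommend actions, so their theorems are not the ones
proved here.

Setting aside the periods in which a low-regret agent is far from optimal is a
familiar step; see \cite{DSS}, the stable policies of \cite{CRS}, and the
square-root bounds of Lin and Chen \cite{LC}. Here one such step absorbs regret,
miscalibration and rounding together. The passage from internal regret to
calibration goes back to Foster and Vohra \cite{FV}.

\paragraph{Organization.}
Sections \ref{S2} and \ref{S3} set up the model. Sections \ref{S4}--\ref{S6}
state the theorems, and section \ref{S7} concludes. Appendix \ref{ApA} bounds
miscalibration, and appendix \ref{ApB} proves all three theorems. Appendix
\ref{ApC} contains the by-product, on which nothing else depends. Assumptions,
mechanisms and theorems keep the numbers they have in CHJ.

\section{Stage Game}\label{S2}

The principal announces a policy $p\in\Pol$, and the agent picks a response
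$r\in\R$. In state $y\in\Y$, the agent earns $U(r,p,y)\in[0,1]$ and the
principal earns $V(r,p,y)\in[0,1]$.

\begin{assume}{1}[Regularity]\label{A1}
The set $\Y$ is finite, and $\Pol$ and $\R$ are compact metric spaces. For some
$K$ and each $W\in\{U,V\}$,
\[
|W(r,p,y)-W(r',p',y)|\le K\bigl(d(r,r')+d(p,p')\bigr).
\]
\end{assume}

Fix finite partitions of $\Pol$, $\R$ and $\Delta(\Y)$ whose cells have
diameter at most $\delta_\Pol$, $\delta_\R$ and $\delta_\Delta$, using the
$l_1$ metric on $\Delta(\Y)$. Choose a representative from each cell, and call
the sets of representatives $\C_\Pol$, $\C_\R$ and $\C_\Delta$. The
representative of the cell containing $x$ is $[x]$.

A stage game $G=(\pi,\gamma)$ consists of a prior $\pi\in\Delta(\Y)$ and an
\emph{information structure} $\gamma$. In state $y$, the agent privately sees a
signal drawn from $\gamma(\cdot\mid y)$ on a finite set $\I$. A strategy $s$
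maps signals to possibly random responses. Write $U_G(s,p)$ and $V_G(s,p)$ for
expected payoffs. The agent's regret and the signal's value to her
are\footnote{The display defining $\phi$ in CHJ has a misplaced maximum. We
follow their verbal definition, which is the one their proof uses.}
\[
\rho_G(s,p)=\max_{h:\I\to\R}U_G(h,p)-U_G(s,p),\qquad
\phi_p(G)=\max_{h:\I\to\R}U_G(h,p)-\max_{r\in\R}U_G(r,p).
\]
Both are nonnegative. The principal's worst-case and best-case payoffs are
\[
\alpha_p(\pi,\gamma,\eps)=\inf_{s:\,\rho_G(s,p)\le\eps}V_G(s,p),\qquad
\beta_p(\pi,\gamma,\eps)=\sup_{s:\,\rho_G(s,p)\le\eps}V_G(s,p).
\]
We omit $\gamma$ when the signal is constant. Fix an \emph{$\eps$-robust}
policy $p^*$ and, in the sense of \cite{BeM}, an
\emph{$\eps$-informationally-robust} policy $p^\dagger$:
\[
p^*(\pi,\eps)\in\arg\max_p\alpha_p(\pi,\eps),\qquad
p^\dagger(\pi,\eps)\in\arg\max_p\inf_\gamma\alpha_p(\pi,\gamma,\eps).
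\]
The corresponding costs of robustness, both nonnegative, are
\begin{align*}
\Delta(\pi,\eps)&=\sup_p\beta_p(\pi,\eps)-\sup_p\alpha_p(\pi,\eps),\\
\nabla(\pi,\eps)&=\sup_{p,\gamma}\beta_p(\pi,\gamma,\eps)
 -\sup_p\inf_\gamma\alpha_p(\pi,\gamma,\eps).
\end{align*}
Put $\nabla(\pi)=\nabla(\pi,0)$.

CHJ state their restrictions on the stage game in $O(\cdot)$ notation, and use
them with uniform constants. We write $C$ for a common such constant. Our own
$O(\cdot)$ hides dependence on $C$, $K$ and $|\Y|$, and $\tilde O(\cdot)$ also
hides logarithmic factors.

\begin{assume}{2}\label{A2}
For all $\pi$ and $\eps>0$, $\Delta(\pi,\eps)\le C\eps$.
\end{assume}

\section{Repeated Game}\label{S3}

Fix an arbitrary state sequence $y_1,\dots,y_T$, where $y_t$ becomes public
after period $t$. The agent's \emph{learner} picks a response from the history
and the current policy. The principal compares his mechanism with a finite set
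$\Pol_0\subseteq\Pol$ of constant policies. This gives several \emph{runs} of
the game on the same states. The mechanism produces the run $(p^*_t,r^*_t)_t$,
and each $p\in\Pol_0$ produces a run $(p,r^p_t)_t$. The principal's regret
is\footnote{As in CHJ's proofs, we use realized responses, so the learner's
coins may be treated as fixed. The oracle of section \ref{S4} reports realized
responses and presupposes this. Without the oracle, one may instead average
each period's payoff over the learner's current randomization, as in CHJ's
definition. Each run's payoff then changes by an average of bounded martingale
differences. By the Azuma--Hoeffding inequality, expected regret changes by
$O(\sqrt{\log(2|\Pol_0|)/T})$, which the $\tilde O$ term in \eqref{Eerr}
absorbs.}
\[
\PR=\max_{p\in\Pol_0}\frac1T\sum_{t=1}^T
\bigl(V(r^p_t,p,y_t)-V(r^*_t,p^*_t,y_t)\bigr).
\]

\subsection{Behavioral Assumptions}

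The agent's \emph{information} in period $t$ is
\[
I_t=\bigl([p^*_t],\,[r^*_t],\,([r^p_t])_{p\in\Pol_0}\bigr)
\in\I=\C_\Pol\times\C_\R^{1+|\Pol_0|}.
\]
Her regret in a run $(p_t,r_t)_t$, relative to a sequence $(z_t)_t$, is
\[
\max_h\frac1T\sum_{t=1}^T\bigl(U(h(z_t),p_t,y_t)-U(r_t,p_t,y_t)\bigr),
\]
where $h$ ranges over functions into $\R$. The choice $z_t=[p_t]$ gives
\emph{external regret} (ER). The choice $z_t=I_t$ gives \emph{counterfactual
internal regret} (CIR). Note that $I_t$ is the same in every run.

\begin{assume}{3}[Bounded CIR]\label{A3}
In every run, CIR is at most $\eps$, where $\eps\ge0$.
\end{assume}

\subsection{Forecasts}

All three mechanisms forecast in the same way. Period $t$ has a \emph{context}
$c_t$, which is determined by the past and has at most $M$ possible values.
Each context has its own copy of the Blum--Mansour algorithm \cite{BM}, with
action set $\C_\Delta$ and quadratic loss $\|f-\one_{y_t}\|_2^2$ for action $f$.
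Here $\one_y$ is the point mass on $y$. The copy for $c_t$ draws the forecast
$\pi_t$. Miscalibration is
\[
\kappa=\frac1T\sum_{c,f}\Bigl\|\sum_{t:\,(c_t,\pi_t)=(c,f)}
(\pi_t-\one_{y_t})\Bigr\|_1.
\]

\begin{lemma}\label{L1}
$\E[\kappa]\le\tilde O\bigl(T^{-1/4}\sqrt{|\Y||\C_\Delta|M^{1/2}}\bigr)
+\sqrt{|\Y|}\,\delta_\Delta$.
\end{lemma}

Each mechanism has a parameter $\beps>0$, and each theorem has the error term
\begin{equation}\label{Eerr}
\Err(M)=\underbrace{O(\eps)}_{\text{agent's regret}}
+\underbrace{\tilde O\Bigl(T^{-1/4}\sqrt{|\Y||\C_\Delta|M^{1/2}}\Bigr)}_{\text{miscalibration}}
+\underbrace{O(\delta_\Delta+\delta_\R+\delta_\Pol)}_{\text{discretization}}.
\end{equation}
CHJ have $\delta_\Delta^{1/2}$ in place of $\delta_\Delta$. Our version implies
theirs, because the simplex has diameter at most $2$.

\section{Mechanism for an Informed Principal}\label{S4}

An \emph{information oracle} tells the principal the value $\Omega_t(q)$ that
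$I_t$ would take if he chose policy $q$ in period $t$, given the history.

\begin{mech}\label{M1}
Forecast with context $c_t=(\Omega_t(q))_{q\in\C_\Pol}$, and choose
$p^*_t=[p^*(\pi_t,\beps)]$.
\end{mech}

The context amounts to one response cell for each policy in $\C_\Pol$ and one
for each policy in $\Pol_0$. So we can take $M=|\C_\R|^{|\Pol_0|+|\C_\Pol|}$.

Among periods with the same information, the policy is constant and every run
has a nearly constant response. These periods resemble a stage game with no
signal. The next assumption ensures that the policy, which is robust for each
of their forecasts, is close to the robust policy for the average forecast.

\begin{assume}{4}\label{A4}
For every $\eps>0$, the map $\psi=p^*(\cdot,\eps)$ satisfies
\begin{equation}\label{Emix}
d\bigl(\psi(\pi),\psi(\lambda\pi+(1-\lambda)\pi')\bigr)
\le C\,d\bigl(\psi(\pi),\psi(\pi')\bigr)
\quad\text{for all $\pi,\pi'$ and $\lambda\in[0,1]$.}
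\end{equation}
\end{assume}

\begin{theorem}\label{T1}
Under assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4}, mechanism
\ref{M1} satisfies
\[
\E[\PR]\le O(\beps)+\frac1{\beps}\Err\bigl(|\C_\R|^{|\Pol_0|+|\C_\Pol|}\bigr).
\]
\end{theorem}

\section{Mechanism for an Uninformed Agent}\label{S5}

\begin{mech}\label{M2}
Forecast with a single context, and choose $p^*_t=[p^*(\pi_t,\beps)]$.
\end{mech}

Now we can only group periods by policy, and $I_t$ acts as a private signal
within each group. Bounded CIR says that the agent earns almost as much as the
best use of this signal. The first assumption below says that she earns little
more than the best way of ignoring it. The signal is therefore almost worthless
to her. The second says that such a signal matters little to the principal.

\begin{assume}{6}[Lower-Bounded ER]\label{A6}
In every run, ER is at least $-\tilde\eps$, where $\tilde\eps\ge0$.
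\end{assume}

\begin{assume}{7}\label{A7}
For all $\pi$, $\gamma$, $p$ and $\eps>0$, with $q=p^*(\pi,\eps)$,
\begin{align*}
\alpha_q(\pi,\gamma,\eps)&\ge\alpha_q(\pi,\eps)-C\bigl(\phi_q(\pi,\gamma)+\eps\bigr),\\
\beta_p(\pi,\gamma,\eps)&\le\sup_{p'}\beta_{p'}(\pi,\eps)+C\bigl(\phi_p(\pi,\gamma)+\eps\bigr).
\end{align*}
\end{assume}

\begin{theorem}\label{T2}
Under assumptions \ref{A1}, \ref{A2}, \ref{A3}, \ref{A4}, \ref{A6} and
\ref{A7}, mechanism \ref{M2} satisfies
\[
\E[\PR]\le O(\beps)+O(\tilde\eps)+\frac1{\beps}\Err(1).
\]
\end{theorem}

\section{Mechanism for an Informed Agent}\label{S6}

\begin{mech}\label{M3}
Forecast with a single context, and choose $p^*_t=[p^\dagger(\pi_t,\beps)]$.
\end{mech}

We again group periods by policy. This time the policy guards against every
signal, so the value of $I_t$ to the agent is irrelevant. For $P\in\C_\Pol$,
let $n_P$ count the periods with $p^*_t=P$, and let $\hat\pi_P$ be their
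empirical distribution of states.

\begin{assume}{5}\label{A5}
For all $\pi$ and $\eps>0$, $\nabla(\pi,\eps)\le\nabla(\pi)+C\eps$.
\end{assume}

\begin{assume}{8}\label{A8}
For every $\eps>0$, the map $\psi=p^\dagger(\cdot,\eps)$ satisfies
\eqref{Emix}.
\end{assume}

\begin{theorem}\label{T3}
Under assumptions \ref{A1}, \ref{A3}, \ref{A5} and \ref{A8}, mechanism
\ref{M3} satisfies
\[
\E[\PR]\le\E\Bigl[\frac1T\sum_{P:\,n_P>0}n_P\nabla(\hat\pi_P)\Bigr]
+O(\beps)+\frac1{\beps}\Err(1).
\]
\end{theorem}

\begin{remark}
The sum depends on the realized policies, so we make its expectation explicit.
In fact, appendix \ref{ApB} proves all three bounds realization by realization,
in terms of $\kappa$. They therefore extend to any calibrated forecaster.
\end{remark}

\section{Conclusion}\label{S7}

The three theorems are instances of one inequality, \eqref{Ekey} below. It
bounds the principal's regret by an average of stage-game gaps, plus the share
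of periods in which the stage game describes play poorly.

\paragraph{Further Work.}
CHJ ask whether the exponential dependence on the policy space in theorem
\ref{T1} can be removed. Appendix \ref{ApC} shows that it can, with a different
forecaster. We do not address running time, or whether the resulting rate is
optimal.

\begin{thebibliography}{99}
\bibitem{BeM} D. Bergemann and S. Morris. Robust predictions in games with
incomplete information. \emph{Econometrica} 81, 2013.
\bibitem{Bl} D. Blackwell. An analog of the minimax theorem for vector payoffs.
\emph{Pacific Journal of Mathematics} 6, 1956.
\bibitem{BM} A. Blum and Y. Mansour. From external to internal regret.
\emph{Journal of Machine Learning Research} 8, 2007.
\bibitem{CHJ} M. Camara, J. Hartline and A. Johnsen. Mechanisms for a no-regret
agent: Beyond the common prior. \emph{FOCS}, 2020. arXiv:2009.05518.
\bibitem{CL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and
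Games}. Cambridge University Press, 2006.
\bibitem{CRS} N. Collina, A. Roth and H. Shao. Efficient prior-free mechanisms
for no-regret agents. \emph{EC}, 2024. arXiv:2311.07754.
\bibitem{DSS} Y. Deng, J. Schneider and B. Sivan. Strategizing against
no-regret learners. \emph{NeurIPS}, 2019.
\bibitem{FH} D. Foster and S. Hart. Forecast hedging and calibration.
\emph{Journal of Political Economy} 129, 2021.
\bibitem{FV} D. Foster and R. Vohra. Asymptotic calibration.
\emph{Biometrika} 85, 1998.
\bibitem{KG} E. Kamenica and M. Gentzkow. Bayesian persuasion.
\emph{American Economic Review} 101, 2011.
\bibitem{LC} T. Lin and Y. Chen. Generalized principal-agent problem with a
learning agent. \emph{ICLR}, 2025. arXiv:2402.09721.
\bibitem{NRRX} G. Noarov, R. Ramalingam, A. Roth and S. Xie. High-dimensional
prediction for sequential decision making. arXiv:2310.17651, 2023.
\end{thebibliography}

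\appendix

\section{Calibrated Forecasting}\label{ApA}

We use the following guarantee \cite[Theorem 5]{BM}, with anytime exponential
weights \cite[Theorem 2.3]{CL} as the base algorithm. Given $N$ actions and
losses $\ell_t$ with values in $[0,2]$, the Blum--Mansour algorithm computes
distributions $x_t$ from past losses. For every loss sequence, every $n$, and
every map $g$ from actions to actions,
\begin{equation}\label{Eswap}
\sum_{t\le n}\sum_f x_t(f)\bigl(\ell_t(f)-\ell_t(g(f))\bigr)
\le O\bigl(N\sqrt{n\log N}\bigr).
\end{equation}

\begin{proof}[Proof of lemma \ref{L1}]
Let $N=|\C_\Delta|$. Since $\kappa\le2$, we may assume $M\le T$. For a bin
$b=(c,f)$, let $w_{tb}$ be the probability that $(c_t,\pi_t)=b$, given the
past. Put $n_b=\sum_tw_{tb}$, so that $\sum_bn_b=T$. Let $\nu_b$ be the
$w_{tb}$-weighted mean of the $\one_{y_t}$, chosen arbitrarily if $n_b=0$.

For the quadratic loss, replacing $f$ by $[\nu_b]$ in bin $b$ saves exactly
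\[
n_b\bigl(\|f-\nu_b\|_2^2-\|[\nu_b]-\nu_b\|_2^2\bigr)
\ge n_b\bigl(\|f-\nu_b\|_2^2-\delta_\Delta^2\bigr).
\]
Summing \eqref{Eswap} over contexts bounds the total saving by
$O(N\sqrt{MT\log N})$. By Jensen's inequality,
\[
\frac1T\sum_bn_b\|f-\nu_b\|_2
\le\Bigl(\frac1T\sum_bn_b\|f-\nu_b\|_2^2\Bigr)^{1/2}
\le\delta_\Delta+\tilde O\bigl(\sqrt N\,(M/T)^{1/4}\bigr).
\]
The vector for bin $b$ in the definition of $\kappa$ is $n_b(f-\nu_b)+\xi_b$,
where
\[
\xi_b=\sum_t\bigl(\one\{(c_t,\pi_t)=b\}-w_{tb}\bigr)(f-\one_{y_t}).
\]
Its terms are martingale differences, so $\E\|\xi_b\|_2^2\le2\E[n_b]$. By
Cauchy--Schwarz,
$\frac1T\E\sum_b\|\xi_b\|_2\le\sqrt{2NM/T}\le\sqrt{2N}\,(M/T)^{1/4}$. Add the
two bounds and use $\|\cdot\|_1\le\sqrt{|\Y|}\,\|\cdot\|_2$.
\end{proof}

\section{Omitted Proofs}\label{ApB}

Since $\PR\le1$, we may assume $\beps\le1$. Fix a realization of play, and let
$p\in\Pol_0$ attain the maximum in $\PR$. Write the mechanism as
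$p^*_t=[\psi(\pi_t)]$, where $\psi$ is $p^*(\cdot,\beps)$ or
$p^\dagger(\cdot,\beps)$.

\subsection{Reduction to the Stage Game}

\paragraph{Blocks.}
Partition the periods into \emph{blocks}: by the value of $I_t$ for mechanism
\ref{M1}, and by the value of $p^*_t$ for mechanisms \ref{M2} and \ref{M3}. In
each case,
\begin{enumerate}
\item[(i)] $I_t$ determines the block of $t$, and the block determines $p^*_t$;
\item[(ii)] $(c_t,\pi_t)$ determines the block of $t$.
\end{enumerate}
For mechanism \ref{M1}, (ii) holds because $I_t=\Omega_t(p^*_t)$. Write
$\avg{x_B}=\sum_B\frac{|B|}{T}x_B$ for an average over blocks.

In block $B$, let $\pi_B$ be the average forecast and $\hat\pi_B$ the empirical
distribution of states. Let $\gamma_B(\cdot\mid y)$ be the empirical
distribution of $I_t$ over the periods of $B$ with $y_t=y$, or over all of $B$
if there are none. Define
\[
G_B=(\pi_B,\gamma_B),\qquad q_B=\psi(\pi_B),
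\]
and write $U_B,V_B,\rho_B$ for payoffs and regret in $G_B$.

For $t\in B$, we have $d(q_B,p^*_t)\le D\delta_\Pol$, where
$D=(1+2C)^{\lceil\log_2|\Y|\rceil}$. Indeed, $\psi$ maps every forecast in $B$
to within $\delta_\Pol$ of $p^*_t$. If it maps two distributions to within $x$
of $p^*_t$, then by \eqref{Emix} it maps their mixtures to within $(1+2C)x$. By
Carath\'eodory's theorem, $\pi_B$ is a mixture of at most $|\Y|$ forecasts from
$B$, so $\lceil\log_2|\Y|\rceil$ rounds of pairwise mixing produce it.

\paragraph{Comparison.}
Define the error of a block, and its average, by
\[
e_B=\|\pi_B-\hat\pi_B\|_1+K(\delta_\R+D\delta_\Pol),\qquad e=\avg{e_B}.
\]
By (ii) and the triangle inequality, $e\le\kappa+K(\delta_\R+D\delta_\Pol)$. So
lemma \ref{L1} gives
\begin{equation}\label{Ee}
\eps+\E[e]\le\Err(M).
\end{equation}

Let $s^*$ and $s^p$ be the strategies that read a coordinate of the signal:
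$s^*(I_t)=[r^*_t]$ and $s^p(I_t)=[r^p_t]$. To treat both runs at once, let
$(p_t,r_t;q,s)$ stand for either $(p^*_t,r^*_t;q_B,s^*)$ or $(p,r^p_t;p,s^p)$.
For $W\in\{U,V\}$ and any $h:\I\to\R$,
\begin{equation}\label{Ecomp}
\begin{aligned}
\Bigl|W_B(h,q)-\frac1{|B|}\sum_{t\in B}W(h(I_t),p_t,y_t)\Bigr|&\le e_B,\\
\Bigl|W_B(s,q)-\frac1{|B|}\sum_{t\in B}W(r_t,p_t,y_t)\Bigr|&\le e_B.
\end{aligned}
\end{equation}
To see this, note that $(\hat\pi_B,\gamma_B)$ generates exactly the empirical
distribution of $(y_t,I_t)$ on $B$. Changing the prior to $\pi_B$ moves a
payoff by at most $\|\pi_B-\hat\pi_B\|_1$. Changing $p_t$ to $q$, and $r_t$ to
$s(I_t)$, moves it by at most $K(D\delta_\Pol+\delta_\R)$.

Let $\bar U$ be the agent's average payoff in the run. By (i), rules $h$ chosen
separately for each block combine into a single function of $I_t$. Hence
assumption \ref{A3} and \eqref{Ecomp} give
\begin{equation}\label{Ebest}
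\avg{\max_hU_B(h,q)}\le\bar U+\eps+e.
\end{equation}
Also $\avg{U_B(s,q)}\ge\bar U-e$ by \eqref{Ecomp}. So
$\avg{\rho_B(s,q)}\le\eps+2e$ in both runs.

\paragraph{Markov's Inequality.}
Call a block \emph{good} if
\[
\rho_B(s^*,q_B)+\rho_B(s^p,p)+2e_B\le\beps.
\]
The three terms are nonnegative, and their sum averages at most $2\eps+6e$. So
the other blocks contain at most a share $(2\eps+6e)/\beps$ of the periods.
In those periods the principal loses at most $1$ relative to $p$.

In a good block, $s^*$ and $s^p$ both have regret at most $\beps$. By the
definitions of $\alpha$ and $\beta$,
\[
V_B(s^p,p)-V_B(s^*,q_B)\le
\Gamma_B:=\beta_p(\pi_B,\gamma_B,\beps)-\alpha_{q_B}(\pi_B,\gamma_B,\beps).
\]
By \eqref{Ecomp}, the principal's average loss in the block is at most
$\Gamma_B+2e_B\le\Gamma_B+\beps$. Therefore
\begin{equation}\label{Ekey}
\PR\le\avg{\Gamma_B\,\one\{B\text{ is good}\}}+\beps+\frac{2\eps+6e}{\beps}.
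\end{equation}
It remains to give a nonnegative upper bound on $\Gamma_B$ for good blocks.
Each theorem then follows by taking expectations and applying \eqref{Ee}.

\subsection{Proof of Theorem \ref{T1}}

The signal in $G_B$ is constant, so
$\Gamma_B\le\Delta(\pi_B,\beps)\le C\beps$ by assumption \ref{A2}. Thus
\[
\PR\le(C+1)\beps+\frac{2\eps+6e}{\beps}.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{T2}}

Assumptions \ref{A2} and \ref{A7} give
$\Gamma_B\le3C\beps+C\phi_p(G_B)+C\phi_{q_B}(G_B)$. In either run, the rule
attaining ER is constant on each block, by (i). So assumption \ref{A6} and
\eqref{Ecomp} give $\avg{\max_{r\in\R}U_B(r,q)}\ge\bar U-\tilde\eps-e$.
Subtracting this from \eqref{Ebest} yields
$\avg{\phi_q(G_B)}\le\eps+\tilde\eps+2e$ in both runs. Thus, using
$\beps\le1$,
\[
\PR\le(3C+1)\beps+2C\tilde\eps+\frac{(C+1)(2\eps+6e)}{\beps}.\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{T3}}

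The choice of $q_B$ gives $\Gamma_B\le\nabla(\pi_B,\beps)$. In a good block,
$\|\pi_B-\hat\pi_B\|_1\le\beps/2$. So for any policy, information structure and
strategy, changing the prior from $\pi_B$ to $\hat\pi_B$ moves payoffs by at
most $\beps/2$ and regret by at most $\beps$. In particular, regret at most
$\beps$ becomes regret at most $2\beps$. With assumption \ref{A5}, this gives
\[
\Gamma_B\le\nabla(\pi_B,\beps)\le\nabla(\hat\pi_B,2\beps)+\beps
\le\nabla(\hat\pi_B)+(2C+1)\beps.
\]
The blocks are the sets $\{t:p^*_t=P\}$. Thus
\[
\PR\le\frac1T\sum_{P:\,n_P>0}n_P\nabla(\hat\pi_P)+(2C+2)\beps
+\frac{2\eps+6e}{\beps}.\tag*{$\square$}
\]

\section{Generalized Results}\label{ApC}

The proof above involves only two runs, and it needs the forecasts to be
accurate only on average over each block. A forecaster can aim for this
directly. The idea of replacing calibration by unbiasedness on a few events is
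from \cite{NRRX}, and \cite{CRS} brought it to this model. The construction
below is the standard hedging argument \cite{Bl,FH}.

\begin{prop}
Under the assumptions of theorem \ref{T1}, mechanism \ref{M1} with a different
oracle-based forecaster satisfies
\[
\E[\PR]\le O(\beps)+\frac1{\beps}\,
O\Bigl(\eps+|\C_\R|\sqrt{|\Y||\C_\Pol||\Pol_0|/T}+\delta_\R+\delta_\Pol\Bigr).
\]
\end{prop}

\begin{proof}
For $p\in\Pol_0$, let $J^p_t=([p^*_t],[r^*_t],[r^p_t])$. This is a function of
$I_t$, so assumption \ref{A3} still holds with $J^p_t$ in place of $I_t$. The
proof of theorem \ref{T1}, applied with $\Pol_0=\{p\}$, then bounds the regret
against $p$, with $\kappa$ replaced by
\[
\kappa_p=\frac1T\sum_J\|Z_T(p,J)\|_1,\qquad\text{where}\quad
Z_t(p,J)=\sum_{\tau\le t:\,J^p_\tau=J}(\pi_\tau-\one_{y_\tau}).
\]
Stack these vectors over $p$ and $J$, and write $Z_t=Z_{t-1}+z_t(\pi_t,y_t)$.
The oracle reveals the function $z_t$ before the forecast is drawn. We have
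$\|z_t\|_2^2\le2|\Pol_0|$, and hence $\|Z_{t-1}\|_2\le T\sqrt{2|\Pol_0|}$.

Take $\delta_\Delta=1/T$. For any $\nu\in\Delta(\Y)$, the forecast $f=[\nu]$
gives $\|\E_{y\sim\nu}z_t(f,y)\|_2\le\sqrt{|\Pol_0|}/T$, so
\[
\E_{y\sim\nu}\bigl[Z_{t-1}\cdot z_t(f,y)\bigr]\le\sqrt2\,|\Pol_0|.
\]
By the minimax theorem for finite games, some distribution over $\C_\Delta$
achieves this bound against every $y$. Draw $\pi_t$ from it. Expanding the
square period by period gives
$\E\|Z_T\|_2^2\le(2+2\sqrt2)|\Pol_0|T\le5|\Pol_0|T$. There are
$|\C_\Pol||\C_\R|^2$ values of $J$, so Cauchy--Schwarz gives
\[
\E\Bigl[\max_p\kappa_p\Bigr]\le|\C_\R|\sqrt{5|\Y||\C_\Pol||\Pol_0|/T}.\qedhere
\]
\end{proof}

\end{document}
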